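\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Imag}{\mathrm{Im}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\mt}{\tilde m}
\newcommand{\dett}{\mathrm{det}_2}

\begin{document}

\title{What the neutrino mass matrix fixes about CP violation for leptogenesis in seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a special basis, the total CP asymmetry for leptogenesis is proportional to the imaginary part of the neutrino mass matrix. That imaginary part contains three phases which no low-energy experiment can measure. We eliminate them, flavor by flavor, for fermion decays in the type-I/III seesaw and in its combinations with the type-II seesaw. With two heavy fermions, all one-loop asymmetries follow in closed form from the measurable mass matrix, the heavy masses and three CP-even partial widths, provided one low-energy CP-odd invariant is nonzero. For any number of hierarchical mediators we find the optimal bound on every linear combination of flavored asymmetries. With a Higgs triplet, for example, the optimal electron bound is set by the average of the beta-decay and double-beta-decay masses. We also prove a bound on the baryon asymmetry from the flavored density matrix equations, valid for arbitrary decoherence rates and with the optimal power of the washout parameter.
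\end{abstract}

\maketitle

\underline{Introduction:} Neutrino oscillations show that neutrinos are massive. Their small masses can arise from the exchange of heavy fermion singlets, Higgs triplets or fermion triplets, known as the type-I \cite{typeI}, type-II \cite{typeII} and type-III \cite{typeIII} seesaw. The decays of the same particles can produce the baryon asymmetry through leptogenesis \cite{fy}.

It is less clear what the neutrino mass matrix $m$ says about these decays. Leptogenesis can work for any value of the low-energy phases \cite{ci,insens}. Gu \cite{gu} observed that the total CP asymmetry of a decaying fermion is nevertheless proportional to $\sum g_\alpha g_\beta\,\Imag\,m_{\alpha\beta}$, in the basis where its Yukawa couplings $g_\alpha$ are real. The relation is exact with two mediators and approximate with more. In that basis, however, $m=XU\hat mU^TX$, where $U$ is the PMNS matrix and $X$ is a diagonal matrix of three undetermined phases.

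Other links are known. With two singlets, a texture zero or an equality among the couplings allows a full reconstruction \cite{barger}. The heavy widths \cite{endoh} and heavy-light mixings \cite{hernandez} have also been used as inputs. Without such inputs one has bounds. For the total asymmetry these are the Davidson--Ibarra bound \cite{di}, its refinements at fixed width \cite{hlnps,dutta}, and its analogues with more mediators \cite{hs,ak,el}. For single flavors there are analytic bounds which are not optimal \cite{abada,bd06}. Numerical scans cover the full flavored kinetic equations \cite{granelli}.

In this work we eliminate $X$ and resolve the flavors. For two fermions we solve for $X$, which gives the exact asymmetries (\ref{exact}), and we show that a low-energy invariant fixes the sign of the largest possible asymmetry. For every mediator content we maximize over $X$ and the branching ratios, which gives the optimal bounds (\ref{optAB})--(\ref{Lambda}). We then derive the bound (\ref{BL}) on the baryon asymmetry. We use the tree-level seesaw formula and the one-loop asymmetries away from resonance. We neglect running and impose no perturbativity cut on the couplings.

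\underline{The type-I/II/III seesaw models:} We follow the conventions of Ref.~\cite{gu}. The charged leptons and the heavy fields are mass eigenstates, and
\begin{align}
-\mathcal L\supset{}& g_{\alpha j}\bar l_{\alpha}\phi N_j+\sqrt2\,h_{\alpha j}\bar l_\alpha i\tau_2T_j^ci\tau_2\phi\nonumber\\
&+\tfrac12f_{\alpha\beta j}\bar l_\alpha\Delta_ji\tau_2l^c_\beta+\tfrac12\mu_j\phi^\dagger\Delta_ji\tau_2\phi^*+\textrm{H.c.}
\end{align}
With $v=174$ GeV, the light mass matrix is $m=\sum_jm^{(j)}$, where
\begin{itemize}
\item a fermion singlet gives $m^{(j)}=a_ja_j^T$ with $a_{\alpha j}=ivg_{\alpha j}/\sqrt{M_j}$;
\item a fermion triplet gives the same with $g\to h$;
\item a Higgs triplet gives $m^{(j)}=-f_j\mu_jv^2/(2M_j^2)$, which is an arbitrary symmetric matrix.
\end{itemize}
Let $\|\cdot\|$ denote the largest singular value, and put $\mt_j=\|m^{(j)}\|$. The decaying fermion has the label $j=1$, and we write
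\begin{equation}
a\equiv a_1=\sqrt{\mt}\,u,\qquad u^\dagger u=1 .
\end{equation}
Its tree-level branching ratios are $P_\alpha=|u_\alpha|^2$. Its partial widths are proportional to the CP-even quantities $k_\alpha=|a_\alpha|^2=\mt P_\alpha$. Up to a common convention, $X$ is the matrix of the phases of $u_\alpha^*$.

\underline{The neutrino mass matrix and its CP phases:} Write $m=U\hat mU^T$ with $\hat m=\mathrm{diag}(m_1,m_2,m_3)$, and put $x=U^\dagger u$. If one neutrino is massless, we call its column of $U$ the vector $n$, and the other two masses $m_-<m_+$. The measured mixing gives $n_\alpha\neq0$ for all $\alpha$.

We first ask which $u$ and $\mt$ are compatible with a given $m$. Let $n_F$ be the number of heavy fermions. There are three cases.
\begin{itemize}
\item[(A)] There is a Higgs triplet, or $n_F\geq4$. All $u$ and $\mt$ are allowed.
\item[(B)] There is no Higgs triplet, $n_F=3$, and one neutrino is massless. The only condition is $n^\dagger u=0$.
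\item[(C)] There is no Higgs triplet, and $n_F=\mathrm{rank}\,m$ is 2 or 3. Then $u$ lies in the range of $m$, and
\begin{equation}\label{constraint}
\sum_{m_i\neq0}\frac{x_i^2}{m_i}=\frac1{\mt}.
\end{equation}
\end{itemize}
Indeed, the other mediators must supply $m-aa^T$, and a Higgs triplet can always do so. By the Takagi factorization, $n_F-1$ fermions can do so exactly when $m-aa^T$ has rank at most $n_F-1$. For $n_F=3$ this means
\begin{equation}
m_1m_2m_3=\mt\,(x_1^2m_2m_3+x_2^2m_3m_1+x_3^2m_1m_2),
\end{equation}
which gives (B) or (C). For $n_F=2$ the range of $m$ is spanned by $a_1$ and $a_2$, and the $2\times2$ determinant on this range gives Eq.~(\ref{constraint}). Its solutions are those of Casas and Ibarra \cite{ci},
\begin{equation}\label{angle}
\sqrt{\mt}\,(x_-^*,x_+^*)=(\sqrt{m_-}\cos\zeta,\sqrt{m_+}\sin\zeta),
\end{equation}
with $2\zeta=\varphi+i\eta$.

We now show that for two fermions the widths determine $X$. Rephase the lepton doublets so that all $n_\alpha>0$. This basis is defined by low-energy data alone, and it fixes $m$ up to an overall phase. Define
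\begin{equation}\label{I}
\mathcal I=\frac{k_e\,\Imag(m_{\mu\mu}m_{\tau\tau}^*)+\textrm{cyclic}}{n_en_\mu n_\tau}.
\end{equation}
The coefficients of the $k_\alpha$ are measurable CP-odd invariants.

All matrices in this construction act on the real plane orthogonal to $n$, and $\dett$ denotes the determinant on this plane. Put $J_{\alpha\beta}=\sum_\gamma\epsilon_{\alpha\beta\gamma}n_\gamma$, so that $J^2=-1$ on the plane. The adjugate of $m$ is $m^\sharp=-JmJ$. A symmetric matrix $Z$ with $Zn=0$ is fixed by its diagonal, which can be chosen freely:
\begin{equation}\label{cosine}
Z_{\alpha\beta}=\frac{n_\gamma^2Z_{\gamma\gamma}-n_\alpha^2Z_{\alpha\alpha}-n_\beta^2Z_{\beta\beta}}{2n_\alpha n_\beta},
\end{equation}
where $\alpha,\beta,\gamma$ are distinct. Let $R$ be the real matrix of this form with diagonal $(k_e,k_\mu,k_\tau)$. We claim that, whenever $\mathcal I\neq0$,
\begin{subequations}\label{recon}
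\begin{align}
H&\equiv aa^\dagger=R+i\lambda J,\\
A&\equiv aa^T=Hm^{\sharp*}H^*/(\dett m)^*,\label{reconA}\\
\lambda&=\frac{m_-^2m_+^2-\Tr(Rm^\sharp Rm^{\sharp*})+\Tr(mm^{\sharp*})\,\dett R}{2\,\mathcal I}.\label{lambda}
\end{align}
\end{subequations}

To prove this, note that $n^Ta=0$. Hence $\Real H=R$, and $\Imag H=\lambda J$ for some real $\lambda$. Since $H$ has rank one, $\lambda^2=\dett R$. The condition $\dett(m-aa^T)=0$ reads
\begin{equation}\label{detcond}
a^Tm^\sharp a=\dett m,
\end{equation}
and Eq.~(\ref{reconA}) follows at once. The squared modulus of Eq.~(\ref{detcond}) is $m_-^2m_+^2=\Tr(H^*m^\sharp Hm^{\sharp*})$. Expanding it with $Jm^\sharp J=-m$ gives
\begin{align}\label{expand}
m_-^2m_+^2={}&\Tr(Rm^\sharp Rm^{\sharp*})-\lambda^2\,\Tr(mm^{\sharp*})\nonumber\\
&-2i\lambda\,\Tr(JR\,Jm\,Jm^*).
\end{align}

It remains to evaluate the last trace. For symmetric $Z_i$ the $JZ_i$ are traceless $2\times2$ matrices, so $\Tr(JZ_1JZ_2JZ_3)$ is totally antisymmetric. By Eq.~(\ref{cosine}) it is a constant times the determinant formed from the three diagonals. To find the constant, take $Z_\alpha=(Je_\alpha)(Je_\alpha)^T$, with $e_\alpha$ the flavor unit vectors. The trace is then $n_en_\mu n_\tau$ and the determinant is $2(n_en_\mu n_\tau)^2$. Therefore $\Tr(JRJmJm^*)=i\mathcal I$, and Eq.~(\ref{expand}) becomes Eq.~(\ref{lambda}).

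The condition $\mathcal I\neq0$ is generic precisely when CP is violated at low energy. By Eq.~(\ref{cosine}), all three coefficients in $\mathcal I$ vanish if and only if $m$ is real up to an overall phase. Moreover, in the mass basis the entries of $H$ are proportional to $\cosh\eta\pm\cos\varphi$ and $\sin\varphi\pm i\sinh\eta$. These functions are linearly independent, so the allowed widths do not lie in any plane through the origin. For a CP-violating $m$, the analytic function $\mathcal I(\varphi,\eta)$ thus vanishes only on a set of measure zero.

\underline{The CP violation for leptogenesis:} We count antileptons minus leptons per decay. The one-loop asymmetry is a Hermitian matrix in flavor space \cite{crv,bdjm}, with diagonal entries $\varepsilon_\alpha$. In our variables it is
\begin{subequations}\label{eps}
\begin{align}
\varepsilon&=\frac{\varepsilon_0}{2i}\,(wu^\dagger-uw^\dagger),\qquad \varepsilon_0=\frac{cM_1}{16\pi v^2},\\
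w&=\sum_{j\neq1}\left[F_j\,m^{(j)}u^*+G_j\,a_ja_j^\dagger u\right],
\end{align}
\end{subequations}
where $c=3$ for a decaying singlet and $c=1$ for a decaying triplet. Put $y=M_j^2/M_1^2$, $S=y/(y-1)$ and $V=2y[(1+y)\ln(1+1/y)-1]$. The loop factors \cite{crv,hlnps,hs,ak,akn} are
\begin{itemize}
\item for two singlets, $F_j=(2S+V)/3$ and $G_j=2S/(3\sqrt y)$;
\item for two fermion triplets, $F_j=2S-V$ and $G_j=2S/\sqrt y$;
\item for a singlet and a fermion triplet, which cannot mix through the self-energy, $F_j=V$ and $G_j=0$;
\item for a virtual Higgs triplet, $F_j=2y[1-y\ln(1+1/y)]$ and $G_j=0$.
\end{itemize}
We only use that these factors are real, that $G_j=0$ in the last two cases, and that $F_j\to1$ and $G_j\to0$ as $y\to\infty$.

\emph{Exact asymmetries for two fermions.} Put $B=m-A=a_2a_2^T$, so that $a_2a_2^\dagger=BB^*/\sqrt{\Tr BB^*}$. Equation~(\ref{eps}) then gives
\begin{equation}\label{exact}
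\varepsilon_\alpha=\frac{\varepsilon_0}{\mt}\,\Imag\left[F_2\,mA^*+G_2\,\frac{BB^*H}{\sqrt{\Tr BB^*}}\right]_{\alpha\alpha},
\end{equation}
with $H$ and $A$ taken from Eq.~(\ref{recon}). This holds for two singlets, two triplets or one of each, at any nonresonant mass ratio. Since $a_1$ and $a_2$ are known up to signs, the asymmetries of the second fermion are fixed as well.

Equation~(\ref{exact}) contains neither $X$ nor the complex angle $\zeta$, and it assumes no texture. Apart from $m$, all its inputs are CP even. Under $m\to m^*$ at fixed widths, $\lambda$ changes sign, $H$ and $A$ are conjugated, and every $\varepsilon_\alpha$ changes sign. In this sense the measurable phases are the origin of the CP violation for leptogenesis. There is no conflict with leptogenesis for real $m$. In that case $\mathcal I=0$, both roots $\lambda=\pm\sqrt{\dett R}$ are allowed, and they give opposite asymmetries.

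\emph{Any number of mediators.} Let $W$ be a Hermitian matrix of flavor weights. The total asymmetry corresponds to $W=1$, and $\varepsilon_\alpha$ to the projector $W=I_\alpha\equiv e_\alpha e_\alpha^\dagger$. For any real $F$ we have
\begin{subequations}\label{master}
\begin{align}
&\left|\Tr(W\varepsilon)-\varepsilon_0FE_W\right|\leq\varepsilon_0\,\varrho\,|Wu|,\\
&E_W\equiv\Imag(u^\dagger Wmu^*),\\
&\varrho\equiv\sum_{j\neq1}\left(|F_j-F|+|G_j|\right)\mt_j .
\end{align}
\end{subequations}
Indeed, $\Tr(W\varepsilon)=\varepsilon_0\,\Imag(u^\dagger Ww)$ and $w=F(mu^*-\mt u)+\delta w$ with $|\delta w|\leq\varrho$. The term $\mt u$ drops out because $u^\dagger Wu$ is real.

The term $E_W$ is the flavored, basis-independent form of the relation in Ref.~\cite{gu}. In the two-mediator type-I+III, I+II and III+II models, the choice $F=F_2$ gives $\varrho=0$ at any mass ratio. In all models $\varrho\to0$ for $F=1$ when $M_j/M_1\to\infty$ at fixed $m^{(j)}$. At a finite hierarchy the remainder can matter, because large contributions may cancel in $m$ \cite{hlnps,bd08}.

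In cases (A) and (B) the replacement $u\to iu$ is allowed. It preserves $m$ and all $k_\alpha$, but reverses every $E_W$. Thus no analogue of Eq.~(\ref{exact}) exists in these cases, which include the type-I/III+II models of Ref.~\cite{gu}. What $m$ does fix is the range of $E_W$.

\emph{Optimal bounds.} Define
\begin{equation}
\hat W=U^\dagger WU,\qquad Q=\tfrac12(\hat W\hat m+\hat m\hat W^T).
\end{equation}
In cases (B) and (C), restrict $Q$ and $\hat m$ to the massive states. The least upper bounds over all couplings that reproduce $m$ are as follows.
\begin{itemize}
\item In cases (A) and (B), at every $\mt$,
\begin{equation}\label{optAB}
\max|E_W|=\|Q\| .
\end{equation}
\item In case (C),
\begin{equation}\label{optC}
\sup|E_W|=\min_{t\in\mathbb R}\,\|Q-t\,\hat m^{-1}\| .
\end{equation}
\item For a single flavor in cases (A) and (B), at fixed $P_\alpha$,
\begin{align}\label{fixedP}
\max|E_{I_\alpha}|={}&p\,|m_{\alpha\alpha}|\nonumber\\
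&+\sqrt{p(1-p)(\nu_\alpha\bar m_\alpha^2-|m_{\alpha\alpha}|^2)} .
\end{align}
Here $\bar m_\alpha^2=\sum_i|U_{\alpha i}|^2m_i^2$ and $p=P_\alpha/\nu_\alpha$, with $\nu_\alpha=1$ in (A) and $\nu_\alpha=1-|n_\alpha|^2$ in (B). The maximum over $P_\alpha$ is
\begin{equation}\label{single}
\max|E_{I_\alpha}|=\tfrac12\left(|m_{\alpha\alpha}|+\sqrt{\nu_\alpha}\,\bar m_\alpha\right).
\end{equation}
\item If we also maximize over all weights $0\leq W\leq1$, the supremum $\Lambda$ equals $m_{\max}$ in cases (A) and (B). In case (C) it is
\begin{align}\label{Lambda}
\Lambda=\tfrac12\Big(&m_{\max}-m_{\min}\nonumber\\
&+\sqrt{m_{\max}^2-m_{\max}m_{\min}+m_{\min}^2}\,\Big),
\end{align}
where $m_{\max}$ and $m_{\min}$ are the largest and smallest nonzero masses.
\end{itemize}

We derive these in turn. We have $E_W=\Imag(x^\dagger Qx^*)$. For any symmetric $Z$, the Takagi factorization shows that the maximum of $\Imag(x^\dagger Zx^*)$ over unit vectors is $\|Z\|$. This proves Eq.~(\ref{optAB}).

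In case (C), Eq.~(\ref{constraint}) says that $x^\dagger\hat m^{-1}x^*$ is real. Subtracting $t\hat m^{-1}$ from $Q$ therefore leaves $E_W$ unchanged, so the right side of Eq.~(\ref{optC}) is an upper bound.

For the converse we use Brickman's theorem \cite{brickman}: the image of the unit sphere of $\mathbb R^d$, $d\geq3$, under a pair of real quadratic forms is convex. Here $d=4$ or $6$. Hence the points
\[
(\xi_1,\xi_2)=\left(\Imag\,x^\dagger Qx^*,\ \Imag\,x^\dagger\hat m^{-1}x^*\right)
\]
form a compact convex set, on which $\xi_2$ takes both signs. Let $(E,0)$ be its point on the line $\xi_2=0$ with the largest $\xi_1$. This point has a supporting line $\xi_1-t\xi_2\leq E$ with finite $t$, and so $\|Q-t\hat m^{-1}\|=E$.

At the corresponding $x$, the sum $\sum x_i^2/m_i$ is real. If it is positive, $x$ is allowed. If it is negative, $ix$ is allowed and gives $-E$. If it is zero, $x$ is a limit of allowed vectors with $\mt\to\infty$, because a nonconstant holomorphic function is an open map. This proves Eq.~(\ref{optC}).

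For Eq.~(\ref{fixedP}), let $f$ be the normalized projection of $e_\alpha$ onto the space of allowed $u$. Write $u=e^{i\theta}\sqrt p\,f+\sqrt{1-p}\,f_\perp$, with $f_\perp$ a unit vector of this space orthogonal to $f$. Then $u_\alpha=e^{i\theta}\sqrt{p\nu_\alpha}$ and $E_{I_\alpha}=\Imag(u_\alpha^*\,u^\dagger me_\alpha)$. The vector $me_\alpha$ lies in the same space. It has length $\bar m_\alpha$, and its component along $f$ is $m_{\alpha\alpha}/\sqrt{\nu_\alpha}$. Choosing $\theta$ and $f_\perp$ to maximize the two terms separately gives Eq.~(\ref{fixedP}). Maximizing over $p$ gives Eq.~(\ref{single}).

For the last item, $|E_W|\leq m_{\max}$ is immediate, and $W=1$ attains it in cases (A) and (B). For case (C), put $b=u^\dagger mu^*$. The matrix $(mu^*u^\dagger-\textrm{H.c.})/2i$ has rank at most two, and its eigenvalues
\begin{equation}\label{eig}
\tfrac12\left(\Imag\,b\pm\sqrt{|mu^*|^2-(\Real\,b)^2}\right)
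\end{equation}
do not have the same sign. Thus $2|E_W|\leq|\Imag\,b|+|mu^*|$ for $0\leq W\leq1$. Write Eq.~(\ref{Lambda}) as $2\Lambda=\delta_m+\rho$, where $\delta_m=m_{\max}-m_{\min}$ and $\rho$ is the square root. Using Eq.~(\ref{constraint}) and $|mu^*|\leq(\rho^2+|mu^*|^2)/2\rho$, we find for any real $t$
\begin{align}
2|E_W|&\leq\frac\rho2+\sum_i|x_i|^2\,\psi(m_i),\nonumber\\
\psi(\mu)&=\left|\mu-\frac t\mu\right|+\frac{\mu^2}{2\rho}.
\end{align}
Take $t=m_{\min}m_{\max}(1+\delta_m/2\rho)$, which lies between $m_{\min}^2$ and $m_{\max}^2$. Then $\psi=\delta_m+\rho/2$ at both $m_{\min}$ and $m_{\max}$. Since $\psi$ is the larger of an increasing function and a convex function, it does not exceed this value in between. Hence $|E_W|\leq\Lambda$.

To see that this is optimal, take
\[
(x_{\min}^{*2},x_{\max}^{*2})=\frac{i\,(-m_{\min},m_{\max})}{m_{\min}+m_{\max}} .
\]
Then $\sum x_i^2/m_i=0$, so $x$ is a limit of allowed vectors. It has $b=i\delta_m$ and $|mu^*|=\rho$. The larger eigenvalue in Eq.~(\ref{eig}) is then $\Lambda$, and we choose $W$ to project onto its eigenvector.

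For $W=1$, Eqs.~(\ref{optAB}) and (\ref{optC}) give the known values $m_{\max}$ \cite{ak,el} and $m_{\max}-m_{\min}$ \cite{di}. For the electron flavor, $\bar m_e$ is the beta-decay mass $m_\beta$, and $|m_{ee}|$ is the double-beta-decay mass $m_{\beta\beta}$. In the hierarchical limit every model therefore obeys
\begin{equation}\label{electron}
|\varepsilon_e|\leq\varepsilon_0\,\frac{m_\beta+m_{\beta\beta}}2 ,
\end{equation}
and equality is possible in case (A). For normal ordering with $m_1=0$, the oscillation parameters listed in Ref.~\cite{granelli} give $m_\beta\simeq8.8$ meV and $m_{\beta\beta}\lesssim3.7$ meV. Equation~(\ref{single}) then allows at most $6.3$ meV in (A) and $4.4$ meV in (B). The standard bound $|E_{I_\alpha}|\leq m_{\max}\sqrt{P_\alpha}$ \cite{abada} allows up to $50$ meV. Equation~(\ref{Lambda}) is the flavored counterpart of the Davidson--Ibarra bound. It tends to $m_{\max}/2$ for degenerate masses, where the total asymmetry vanishes.

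\emph{The sign of the largest asymmetry.} In cases (A) and (B) the range of $E_W$ is symmetric about zero. With two fermions it is not, and low-energy phases decide its direction even when the branching ratios are unknown. Define
\begin{equation}
\mathcal J_W=\left(m_+^2\hat W_{++}-m_-^2\hat W_{--}\right)\Imag\left(\hat W_{-+}^2\right),
\end{equation}
which is CP odd for flavor-diagonal $W$. At every fixed $\mt>m_-$ we shall show that
\begin{equation}\label{sign}
\mathrm{sgn}\left(\max E_W+\min E_W\right)=\mathrm{sgn}\,\mathcal J_W .
\end{equation}

Inserting Eq.~(\ref{angle}) gives
\begin{subequations}
\begin{align}
2\mt E_W={}&(c_1\sin\varphi+c_2\cos\varphi)\sinh\eta\nonumber\\
&+c_3\sin\varphi\cosh\eta,\label{three}\\
2\mt={}&(m_++m_-)\cosh\eta-(m_+-m_-)\cos\varphi,\label{width}
\end{align}
\end{subequations}
where
\begin{align*}
c_1&=m_+^2\hat W_{++}-m_-^2\hat W_{--},\\
c_2&=\sqrt{m_+m_-}\,(m_++m_-)\,\Real\,\hat W_{-+},\\
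c_3&=\sqrt{m_+m_-}\,(m_+-m_-)\,\Imag\,\hat W_{-+}.
\end{align*}
Thus $c_1c_2c_3$ has the sign of $\mathcal J_W$. If $c_3$, $c_2$ or $c_1$ vanishes, we reverse $\eta$, $\varphi$ or both, respectively. This reverses $E_W$ at fixed $\mt$, so the range is symmetric.

Suppose instead that all $c_i\neq0$. Let $\Gamma$ be the sum of the moduli of the three terms in Eq.~(\ref{three}). Changing $\cos\varphi$ from negative to positive at fixed $|\sin\varphi|$ increases $|\eta|$ by Eq.~(\ref{width}), and so increases $\Gamma$. To maximize $\Gamma$ we may therefore take $\eta\geq0$ and let $\varphi$ run from $0$ to $\pi/2$, or to the point where $\eta=0$ if that comes first.

At $\varphi=0$ we have $d\Gamma/d\varphi=|c_1|\sinh\eta+|c_3|\cosh\eta>0$. Near the other end $d\Gamma/d\varphi<0$: at $\pi/2$ all its terms are negative, and as $\eta\to0$ one has $d\eta/d\varphi\to-\infty$. Every maximum of $\Gamma$ thus has $\cos\varphi>0$ and three nonzero terms, whose product has the sign of $c_1c_2c_3$.

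The signs of $\varphi$ and $\eta$ can be chosen so that all three terms have this sign. They cannot all have the opposite sign. Hence $2\mt|E_W|$ reaches $\max\Gamma$ only with the sign of $\mathcal J_W$. The allowed set is compact at fixed $\mt$, so Eq.~(\ref{sign}) follows.

As an example, take normal ordering with $U_{e2}=s_{12}c_{13}e^{i\alpha_2/2}$ and $U_{e3}=s_{13}e^{-i\delta}$. The measured values give $c_1>0$ for $W=I_e$. The largest electron asymmetry then has the sign of $-\sin(\alpha_2+2\delta)$, the same phase that controls $m_{\beta\beta}$. For $W=1$ we have $c_2=c_3=0$ and recover the symmetric problem solved in Refs.~\cite{hlnps,dutta}.

\underline{The baryon asymmetry:} The weights $W$ arise naturally from the washout. Consider a decaying singlet with thermal initial abundance $N$, and no initial asymmetry. We keep decays, inverse decays and charged-lepton decoherence. With $z=M_1/T$, the density matrix equations \cite{bdjm,granelli} are
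\begin{subequations}\label{dme}
\begin{align}
N'&=-D\,(N-N_{\rm eq})\equiv-s,\\
Y'&=s\,\varepsilon-\frac\omega2\{uu^\dagger,Y\}-\sum_\alpha\gamma_\alpha[I_\alpha,[I_\alpha,Y]],
\end{align}
\end{subequations}
and $N_{B-L}=\Tr\,Y$. In terms of modified Bessel functions,
\begin{align*}
N_{\rm eq}&=\tfrac38z^2\mathcal K_2(z),& h&=\mathcal K_1/\mathcal K_2=-N_{\rm eq}'/N_{\rm eq},\\
D&=Kzh,& \omega&=\tfrac23DN_{\rm eq},
\end{align*}
where $K=\mt/m_*$ and $m_*\simeq1.1$ meV. We allow arbitrary rates $\gamma_\alpha(z)\geq0$, so all flavor regimes and the transitions between them are included. With $\varrho$ evaluated at $F=1$, we shall prove
\begin{equation}\label{BL}
|N_{B-L}|\leq\frac34\,\varepsilon_0\min\left\{\Lambda+\varrho,\ (m_{\max}+\varrho)\sqrt{\frac3K}\right\}.
\end{equation}

Fix a final time $z_f$, and solve
\begin{equation}\label{adjoint}
W'=\frac\omega2\{uu^\dagger,W\}+\sum_\alpha\gamma_\alpha[I_\alpha,[I_\alpha,W]]
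\end{equation}
backwards from $W(z_f)=1$. Then $(\Tr\,WY)'=s\,\Tr(W\varepsilon)$, so
\begin{equation}\label{rep}
N_{B-L}(z_f)=\int_0^{z_f}s\,\Tr(W\varepsilon)\,dz .
\end{equation}
The backward evolution has Lindblad form with a loss term, and therefore preserves positivity. The matrix $1-W$ obeys the same backward equation with the positive source $\omega uu^\dagger$. Hence $0\leq W\leq1$.

Next put $q=N/N_{\rm eq}-1$, which satisfies
\begin{equation}\label{q}
q'=h\,(1+q-Kzq),\qquad q(0)=0 .
\end{equation}
It follows that $q\geq0$, $s\geq0$ and $\int s\,dz\leq3/4$. Equations~(\ref{master}), (\ref{Lambda}) and (\ref{rep}) now give the first entry of Eq.~(\ref{BL}). This entry implies the second when $K\leq3$.

Let $K>3$. Equation~(\ref{adjoint}) gives $(\Tr\,W^2)'\geq2\omega|Wu|^2$, and therefore
\begin{equation}
\int_0^{z_f}\omega\,|Wu|^2dz\leq\frac32 .
\end{equation}
We also have $|\Tr(W\varepsilon)|\leq\varepsilon_0(m_{\max}+\varrho)|Wu|$ and $s/\omega=3q/2$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{rep}) yields
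\begin{equation}\label{cs}
|N_{B-L}|\leq\frac32\,\varepsilon_0\,(m_{\max}+\varrho)\left(\int_0^{z_f}sq\,dz\right)^{1/2}.
\end{equation}

We need three facts to bound the integral. First, $q\leq1/2$. For $z\leq1$ this follows from $h\leq z/2$, which gives $1+q\leq e^{z^2/4}$. For $z\geq1$, Eq.~(\ref{q}) gives $q'<0$ at $q=1/2$. Second, Eq.~(\ref{q}) implies
\begin{equation}
sq=\frac{s}{Kz}\left(1+\frac q2\right)-\left(\tfrac12N_{\rm eq}q^2\right)'.
\end{equation}
Third, $N\geq N_{\rm eq}$ and integration by parts give
\begin{align}
\int_0^\infty\frac sz\,dz&=\int_0^\infty\frac{\frac34-N}{z^2}\,dz\leq\int_0^\infty\frac{\frac34-N_{\rm eq}}{z^2}\,dz\nonumber\\
&=\frac38\int_0^\infty z\mathcal K_1\,dz=\frac{3\pi}{16}.
\end{align}
Together they give $\int sq\,dz\leq15\pi/(64K)<3/(4K)$. Inserting this into Eq.~(\ref{cs}) proves Eq.~(\ref{BL}).

The power $K^{-1/2}$ cannot be improved in general. The reason is the dominance of one weakly washed-out flavor, discussed in Ref.~\cite{bd06}. Take case (A) with $\varrho=0$ in the limit $\gamma_\alpha\to\infty$, where
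\[
N_{B-L}=\sum_\alpha\varepsilon_\alpha\int_0^\infty s(z)\,e^{-P_\alpha\int_z^\infty\omega}\,dz .
\]
Let $P_e=1/K$, and let $P_\mu$ and $P_\tau$ tend to nonzero constants. The phases can be chosen so that $|\varepsilon_e|$ is of order $K^{-1/2}$. Since $\int_0^\infty\omega\,dz=3\pi K/8$, its coefficient is at least $\frac34e^{-3\pi/8}$. The other two coefficients are at most $3\max q/(2P_\alpha)$. Repeating the above bound on $q$ with the dividing point $z=K^{-1/3}$ gives $\max q=O(K^{-2/3})$, so they are negligible.

With $\eta_B=(28/79)N_{B-L}/27=6.1\times10^{-10}$ and $\varrho\to0$, Eq.~(\ref{BL}) requires
\begin{equation}
M_1\gtrsim6\times10^8\,\textrm{GeV}\;\frac{0.05\,\textrm{eV}}{m_{\max}}\;\max\left\{1,\sqrt{K/3}\right\}.
\end{equation}
The value at $K\to0$ is the familiar one \cite{bd08}. The bound now holds for all branching ratios, decoherence rates and mediator contents. We do not claim that the constant under the square root is optimal. The proof does not cover a vanishing initial abundance, scatterings or spectator processes.

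\underline{Conclusion:} We have removed the unmeasurable phases from the relation between the neutrino mass matrix and the CP violation for leptogenesis. With two heavy fermions and generic CP-even widths, a CP-violating mass matrix determines every flavored asymmetry, including its sign. If only the total width is known, it still determines the sign of the largest hierarchical asymmetry. With a Higgs triplet or at least four fermions, the mass matrix and the widths cannot fix the sign. For every mediator content we have obtained the optimal bounds in the hierarchical limit, together with an explicit error bound at finite masses. These bounds lead to an analytic limit on the baryon asymmetry that holds in all flavor regimes. The decays of a Higgs triplet are not treated here.

\begin{thebibliography}{99}
\bibitem{typeI} P. Minkowski, Phys. Lett. B \textbf{67}, 421 (1977); T. Yanagida, in \emph{Workshop on Unified Theory and Baryon Number in the Universe} (1979); M. Gell-Mann, P. Ramond and R. Slansky, in \emph{Supergravity} (1979); R. N. Mohapatra and G. Senjanovi\'c, Phys. Rev. Lett. \textbf{44}, 912 (1980).
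\bibitem{typeII} M. Magg and C. Wetterich, Phys. Lett. B \textbf{94}, 61 (1980); J. Schechter and J. W. F. Valle, Phys. Rev. D \textbf{22}, 2227 (1980).
\bibitem{typeIII} R. Foot, H. Lew, X. G. He and G. C. Joshi, Z. Phys. C \textbf{44}, 441 (1989).
\bibitem{fy} M. Fukugita and T. Yanagida, Phys. Lett. B \textbf{174}, 45 (1986).
\bibitem{ci} J. A. Casas and A. Ibarra, hep-ph/0103065.
\bibitem{insens} S. Davidson, J. Garayoa, F. Palorini and N. Rius, arXiv:0705.1503.
\bibitem{gu} P.-H. Gu, arXiv:1612.04344.
\bibitem{barger} V. Barger, D. A. Dicus, H.-J. He and T. Li, hep-ph/0310278.
\bibitem{endoh} T. Endoh, S. Kaneko, S. K. Kang, T. Morozumi and M. Tanimoto, hep-ph/0209020.
\bibitem{hernandez} P. Hern\'andez, M. Kekic, J. L\'opez-Pav\'on, J. Racker and J. Salvado, arXiv:1606.06719.
\bibitem{di} S. Davidson and A. Ibarra, hep-ph/0202239.
\bibitem{hlnps} T. Hambye, Y. Lin, A. Notari, M. Papucci and A. Strumia, hep-ph/0312203.
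\bibitem{dutta} S. Dutta, arXiv:2609.20033.
\bibitem{hs} T. Hambye and G. Senjanovi\'c, hep-ph/0307237.
\bibitem{ak} S. Antusch and S. F. King, hep-ph/0405093.
\bibitem{el} J. Ellis and O. Lebedev, arXiv:0707.3419.
\bibitem{abada} A. Abada, S. Davidson, F.-X. Josse-Michaux, M. Losada and A. Riotto, hep-ph/0601083; A. Abada \emph{et al.}, hep-ph/0605281.
\bibitem{bd06} S. Blanchet and P. Di Bari, hep-ph/0607330.
\bibitem{granelli} A. Granelli, K. Hamaguchi, M. E. Ramirez-Quezada, K. Shimada, J. Wada and T. Yokoyama, arXiv:2502.10093.
\bibitem{crv} L. Covi, E. Roulet and F. Vissani, hep-ph/9605319.
\bibitem{bdjm} S. Blanchet, P. Di Bari, D. A. Jones and L. Marzola, arXiv:1112.4528.
\bibitem{akn} D. Aristizabal Sierra, J. F. Kamenik and M. Nemev\v sek, arXiv:1007.1907.
\bibitem{bd08} S. Blanchet and P. Di Bari, arXiv:0807.0743.
\bibitem{brickman} L. Brickman, Proc. Amer. Math. Soc. \textbf{12}, 61 (1961).
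\end{thebibliography}

\end{document}
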